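\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GSO}{\mathrm{GSO}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\std}{\mathrm{std}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\vp}{\varphi}
\newcommand{\bs}{\backslash}
\newcommand{\w}{\widetilde}

\begin{document}

\title[A short proof of generic transfer]
{A Short Proof of Generic Transfer from $\GSp(4)$ to $\GL(4)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Asgari and Shahidi on the transfer
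of generic cusp forms from $\GSp(4)$ to $\GL(4)$, including the archimedean
places and the cuspidality criterion. The transfer is a theta lift. Its
local components are read off from one open orbit, by an argument that is
the same over every local field.
\end{abstract}

\maketitle

\section{Introduction}

Fix a number field $k$ with adele ring $\A$. According to Langlands, the
inclusion of dual groups $\iota:\GSp(4,\C)\to\GL(4,\C)$ should carry
automorphic representations of $\GSp(4,\A)$ to $\GL(4,\A)$. For generic cusp
forms this is a theorem of Asgari and Shahidi \cite[Theorem 2.4]{AS}. We
give a short proof of their whole statement (Theorem \ref{main} below):

\smallskip
{\it A globally generic unitary cuspidal representation $\pi$ of
$\GSp(4,\A)$, with central character $\omega$, has exactly one transfer
$\Pi$ to $\GL(4,\A)$. It is globally generic, has central character
$\omega^2$, and is isomorphic to $\w\Pi\otimes\omega$. It is cuspidal unless
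$\pi$ is a Weil lift from $\GSO(4)$, in which case it is the isobaric sum of
two distinct unitary cuspidal representations of $\GL(2,\A)$ with central
character $\omega$.}
\smallskip

The proof in \cite{AS} starts from the transfer for general spin groups
\cite{ASspin}, which needs the converse theorem and the stability of
$\gamma$-factors. It then uses theorems of Piatetski-Shapiro and Soudry on
poles of twisted $L$-functions and on CAP representations. The trace formula
\cite{GeT} and generalized doubling \cite{CFK} also reach non-generic
representations, at much greater cost. The simplest earlier proof known to
us uses theta series for $\GSp(4)\times\GSO(3,3)$. That idea is due to
Jacquet, Piatetski-Shapiro and Shalika, much of it was published by Soudry
\cite{So}, and Gan and Takeda \cite{GT} completed it. They also obtain
compatibility at the ramified places, which is not part of the statement
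above. In their proof the lift is shown to be nonzero by computing its
Whittaker coefficient \cite{GRS}. Its local components are identified
through Howe duality and three separate determinations of the local theta
correspondence: over $p$-adic fields \cite{GT2}, over $\C$ \cite{AB}, and
over $\R$ \cite{Pa}.

We keep the theta series and use none of these inputs. We first show,
directly from its constant terms, that the lift maps to a unitary
representation $\Pi$ of $\GL(4,\A)$ with generic local components. Knowing
this in advance makes the local problem easy. The null cone in the Weil
representation has an open orbit, which gives a principal series of
$\GL(4)$, and its boundary carries no Whittaker distribution. Hence, if
$\pi_v$ is a quotient of a principal series, then $\Pi_v$ is a quotient of
the transferred principal series (Proposition \ref{key}). This one statement
yields the unramified, complex and real parameters, including those of the
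discrete series.

The simplification lies in that proposition and its use at the archimedean
places. Over a $p$-adic field the open orbit is a piece of Kudla's
filtration \cite{Ku}, and discarding other pieces by genericity is a
familiar device (cf.\ \cite{MS}). The nearest archimedean relative is the
induction principle of \cite{AB,Pa}. The global steps are classical in
substance, and we prove them because they are short. The constant terms are
computed as by Rallis \cite{Ra}, and the cuspidality of the Weil lift goes
back to Howe and Piatetski-Shapiro \cite{HPS}. Our non-vanishing argument is
an abridged form of the usual unfolding. The two isobaric summands are
distinguished by excluding a double pole, as in \cite{AS}, but for a
different $L$-function. Section \ref{app} recalls two consequences.

\section{Main Result}

Let $W$ be the space of row vectors of length four, with standard basis
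$w_1,\dots,w_4$ and the symplectic form whose only nonzero values
$\langle w_i,w_j\rangle$, $i<j$, are
$\langle w_1,w_4\rangle=\langle w_2,w_3\rangle=1$. Put $G=\GSp(W)=\GSp(4)$,
with similitude character $\mu$, and $H=\GL(4)$. Their upper triangular
Borel subgroups are $B$ and $B_H$, and $N$ is the unipotent radical of
$B_H$. We write $E_{ij}$ for the matrix units and $[G']$ for
$G'(k)\bs G'(\A)$. Representations are smooth (Casselman--Wallach at
infinity), and maps between them are continuous. Induction is normalized;
$I(\chi)$ denotes a principal series, and $\times$ denotes parabolic
induction for general linear groups.

For $t=\diag(t_1,t_2,t_3,t_4)\in H$ and a character $\chi$ of the diagonal
torus of $G$, set
\[
t^*=\diag(t_1t_2,\,t_1t_3,\,t_2t_4,\,t_3t_4)\in G,
\qquad \chi^*(t)=\chi(t^*).
\]
The map $t\mapsto t^*$ is dual to $\iota$ on the tori. Explicitly, if $\chi$
has the value $\prod\chi_i(a_i)$ at $\diag(a_0a_1a_2,a_0a_1,a_0a_2,a_0)$,
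then
\begin{equation}\label{star}
\chi^*=\chi_1\otimes\chi_2\otimes\chi_0\chi_2^{-1}\otimes\chi_0\chi_1^{-1}.
\end{equation}
Simple coroots go to simple coroots, so $|\chi^*|$ is dominant if $|\chi|$
is. The modulus characters satisfy
\begin{equation}\label{delta}
\delta_B(t^*)=\delta_{B_H}(t)=|t_1/t_4|^3\,|t_2/t_3|.
\end{equation}

Let $\pi$ be a unitary cuspidal representation of $G(\A)$ with central
character $\omega$. An automorphic representation $\Pi$ of $H(\A)$ is a
\emph{transfer} of $\pi$ if two conditions hold. At an archimedean place
where $\pi_v$ has parameter $\phi_v$, the parameter of $\Pi_v$ is
$\iota\circ\phi_v$. At a finite place where $\pi_v$ is the unramified
constituent of $I(\chi)$, the representation $\Pi_v$ is the unramified
constituent of $I(\chi^*)$.

Besides the Weil representation and the basic theory of cusp forms and
Eisenstein series, we use the following general facts. Here $F$ is a local
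field of characteristic zero. The exponent of an essentially
square-integrable representation $\tau$ of $\GL(n,F)$ is the real number $e$
for which $\tau|\det|^{-e}$ is unitary.

\begin{itemize}
\item[(F1)] Cuspidal representations of $\GL(n,\A)$ are globally generic. An
irreducible unitary generic representation of $\GL(n,F)$ is a product of
essentially square-integrable representations with exponents in
$(-\frac12,\frac12)$. A product of two irreducible unitary generic
representations is again one \cite{Sl,Ta,V2}.

\item[(F2)] The automorphic representations of $\GL(n,\A)$ are the
constituents of products $\sigma_1\times\dots\times\sigma_r$ of cuspidal
representations, and almost all local components determine the $\sigma_i$ up
to order. For unitary cuspidal $\sigma,\sigma'$, the product
$L^S(s,\sigma\times\w\sigma')$ converges for $\Re s>1$. At $s=1$ it has a
simple pole if $\sigma\simeq\sigma'$, and is otherwise finite and nonzero
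\cite{L2,JS,Sh}.

\item[(F3)] For archimedean $F$, every irreducible representation of $G(F)$
is a quotient of a principal series. It is also a quotient of a
representation induced from an essentially square-integrable representation
of a standard Levi subgroup, with exponent in the closed positive chamber,
and it has the parameter of this inducing representation. For $\GL(n)$, over
any $F$, an induced representation of the latter kind has a unique
irreducible quotient. For $p$-adic $F$ and unramified dominant $\chi$, the
unramified constituent of $I(\chi)$ is a quotient, for both $G$ and $H$
\cite{L3,Wa,BW,Ca}.

\item[(F4)] Let a unipotent group over $F$ act algebraically on a vector
space, and let $Z$ be a stable Zariski closed subset. If a unitary character
of the group is nontrivial on the stabilizer of every point of $Z$, then no
nonzero tempered distribution supported in $Z$ transforms by that character
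(\cite[\S6]{BZ}, \cite[Corollary 2.2.16]{AG}).
\end{itemize}

\medskip\noindent\emph{The theta series.}
Let $V=\bigwedge^2k^4$ and $e_{ij}=e_i\wedge e_j$. The identity
$y\wedge y'=(y,y')\,e_{12}\wedge e_{34}$ defines a split symmetric form on
$V$, which $h\in H$ multiplies by $\det h$. Fix a nontrivial character
$\psi$ of $k\bs\A$. The group
\[
R=\{(g,h)\in G\times H:\ \mu(g)=\det h\}
\]
has a Weil representation $\Omega$, both locally and adelically
\cite{We,HK}. We use two of its standard Schr\"odinger models. They are
related by a partial Fourier transform, and we write $\cS$ for either space.

The \emph{first model} consists of Schwartz functions of
$y=(y_1,y_2)\in V^2$. Let $m(a,\mu)\in G$ be the block diagonal element with
upper block $a\in\GL(2)$ and similitude $\mu$. Then
\begin{equation}\label{levi}
\Omega(m(a,\det h),h)\vp(y)=|\det a/\det h|^3\,\vp(h^{-1}ya).
\end{equation}
The unipotent radical of the Siegel parabolic acts through multiplication by
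\begin{equation}\label{siegel}
\psi\big(b_1(y_1,y_1)+b_2(y_1,y_2)+b_3(y_2,y_2)\big),
\end{equation}
where $b_1,b_2,b_3$ are suitable coordinates on the root groups in positions
$(1,4)$, $(1,3)$, $(2,3)$.

The \emph{second model} is attached to the isotropic subspace spanned by
$e_{12},e_{13},e_{23}$, whose stabilizer in $H$ is the parabolic of type
$(3,1)$. It consists of Schwartz functions of $x=(x_1,x_2,x_3)\in W^3$,
viewed as $e_{34}\otimes x_1+e_{42}\otimes x_2+e_{14}\otimes x_3$. For
$g\in\Sp(W)$ one has $\Omega(g,1)\vp(x)=\vp(xg)$. Also
\begin{equation}\label{shift}
\Omega(1,1+aE_{13}+bE_{23})\vp(x)=\vp(x_1,\,x_2+bx_1,\,x_3-ax_1),
\end{equation}
and $1+c_1E_{14}+c_2E_{24}+c_3E_{34}\in H$ acts through multiplication by
\begin{equation}\label{mult}
\psi\big(c_1\langle x_1,x_2\rangle+c_2\langle x_1,x_3\rangle
+c_3\langle x_2,x_3\rangle\big)^{\pm1}.
\end{equation}
The sign depends on conventions and plays no role. The span of
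$e_{12},e_{13},e_{14}$ gives a model of the same form for the parabolic of
type $(1,3)$.

The kernel $\theta_\vp(g,h)$ is the sum of $\Omega(g,h)\vp$ over the
rational points. By Poisson summation it is independent of the model and
left $R(k)$-invariant. For $f\in\pi$ and $h\in H(\A)$, choose $g$ with
$\mu(g)=\det h$ and put
\[
\theta(\vp,f)(h)=\int_{[\Sp(W)]}\theta_\vp(g_1g,h)f(g_1g)\,dg_1 .
\]
This is a smooth function of uniform moderate growth on $[H]$. Its central
character is $\omega^2$, because the scalars $(z^2,z)\in R$ act trivially in
\eqref{levi}. We call a bilinear map $\cT:\cS\times\pi\to\Pi$, local or
global, \emph{equivariant} if
\[
\cT(\Omega(g,h)\vp,\pi(g)f)=\Pi(h)\cT(\vp,f)\qquad\text{for }(g,h)\in R.
\]
The map $\theta$ is equivariant for right translation on $[H]$.

\begin{prop}\label{nonzero}
If $\pi$ is globally generic, then $\theta$ is not identically zero.
\end{prop}

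\begin{proof}
The stabilizer of $x^0=(w_2,w_3,w_4)$ in $\Sp(W)$ is the highest root group
$U_0=\{1+cE_{14}\}$. A generic character is trivial on $U_0(\A)$, so some
$f\in\pi$ has nonzero constant term $f_{U_0}$ along $U_0$. In the second
model,
\begin{equation}\label{measure}
\theta(\vp,f)(1)=\int_{[\Sp(W)]}f(g)\sum_{x\in W(k)^3}\vp(xg)\,dg .
\end{equation}
The right side converges absolutely for every bounded Borel function $\vp$
of compact support, since a Schwartz function dominates it. It therefore
defines a complex Radon measure on $W(\A)^3$, and it suffices to show that
this measure is nonzero.

Let $\beta$ be continuous and compactly supported on
$U_0(\A)\bs\Sp(W)(\A)$. Put $\vp(x^0g)=\beta(g)$, and $\vp=0$ outside the
adelic orbit of $x^0$. By Witt's theorem the rational points of that orbit
form a single rational orbit. So \eqref{measure} unfolds to
$\int f_{U_0}\beta$, which is nonzero for suitable $\beta$.
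\end{proof}

Let $P=MU\subset H$ be the parabolic of type $(2,2)$. Its Levi subgroup
$M=\GL(2)\times\GL(2)$ preserves the span $V_0\simeq k^2\otimes k^2$ of
$e_{13},e_{14},e_{23},e_{24}$, and
\[
M/\{(z,z^{-1})\}=\GSO(V_0)
\]
is the split group $\GSO(4)$. Replacing $V$ by $V_0$ gives a Weil
representation $\Omega_0$, with models on $V_0^2$ and on $W^2$, and lifts
$\theta_0(\vp_0,f)$ on $[M]$. The formulas of the first model remain valid,
with exponent $2$ in \eqref{levi}. In particular the center of each factor
$\GL(2)$ acts on these lifts by $\omega$.

All our constant terms are computed by one principle. Let $G'$ be $\Sp(W)$
or $\SO(V_0)$. For an isotropic $k$-subspace $L\ne0$, let $N_L$ be the
unipotent radical of its stabilizer; it acts trivially on $L$ and on
$L^\perp/L$. Consider a sum $\sum_LK_L$ of functions on $G'(\A)$, indexed by
isotropic subspaces and permuted accordingly by $G'(k)$, with $\sum|K_L|$ of
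moderate growth. Call it \emph{negligible} if $K_0$ is constant and every
other $K_L$ is left $N_L(\A)$-invariant. A negligible sum is orthogonal to
all cusp forms. Indeed constants are, and each remaining orbit of subspaces
unfolds to an integral of a constant term of the cusp form.

\begin{prop}\label{shape}
Let $\pi$ be any unitary cuspidal representation for which $\theta\neq0$.
There is a nonzero equivariant map $\cS\times\pi\to\Pi$, where $\Pi$ is as
follows.
\begin{itemize}
\item[(a)] If $\theta_0=0$ on $\pi$, then $\Pi$ is unitary cuspidal with
central character $\omega^2$.
\item[(b)] Otherwise $\Pi=\Pi_1\times\Pi_2$, where the $\Pi_i$ are unitary
cuspidal representations of $\GL(2,\A)$ with central character $\omega$, and
some $\theta_0(\vp_0,f)$ has nonzero projection to $\Pi_1\otimes\Pi_2$.
\end{itemize}
The hypothesis $\theta\ne0$ holds whenever $\theta_0\ne0$.
\end{prop}

\begin{proof}
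By equivariance it is enough to compute constant terms at $h=1$. By
\eqref{mult}, the constant term of the kernel along the parabolic of type
$(3,1)$ is the sum of $\vp(xg)$ over the triples $x$ that span an isotropic
subspace $L$. Grouped according to $L$, this sum is negligible. So the
constant term of $\theta(\vp,f)$ of type $(3,1)$ vanishes, and likewise that
of type $(1,3)$.

By \eqref{shift} and \eqref{mult}, the constant term of the kernel along $U$
is
\[
\int_{(k\bs\A)^2}\ \sum_{x:\ x_2,x_3\perp x_1}
\vp\big((x_1,\,x_2+bx_1,\,x_3-ax_1)g\big)\,da\,db .
\]
For fixed $x_1\neq0$ and $L=kx_1$, this becomes a sum over
$x_2,x_3\in L^\perp/L$ of integrals over $\A^2$, each of which is left
$N_L(\A)$-invariant in $g$. These terms are therefore negligible. The terms
with $x_1=0$ form the kernel for $V_0$ attached to
$\vp_0=\vp(0,\cdot,\cdot)$.

On pairs $(g,m)\in R$ with $m=(m_1,m_2)\in M$, the representation $\Omega$
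is the tensor product of $\Omega_0$ with the unitarily normalized
substitution $x_1\mapsto(\det m_2)^{-1}x_1g$. The normalizing factor is
$|\det m_1/\det m_2|=\delta_P^{1/2}(m)$. Hence
\begin{equation}\label{tower}
\theta(\vp,f)_U(m)=\delta_P^{1/2}(m)\,\theta_0(\vp_0,f)(m).
\end{equation}
Every $\vp_0$ arises from some $\vp$, so the last assertion follows.
Moreover $\theta_0(\vp_0,f)$ is cuspidal on $M$, since the constant terms of
types $(2,1,1)$ and $(1,1,2)$ factor through those of types $(3,1)$ and
$(1,3)$.

A cuspidal function of uniform moderate growth with unitary central
character is rapidly decreasing \cite[I.2]{MW}. It can thus be projected to
the irreducible summands of the cuspidal $L^2$-space. In case (a),
$\theta(\vp,f)$ is cuspidal, and we take a nonzero such projection. In case
(b), we take a nonzero projection of $\theta_0$ to some $\Pi_1\otimes\Pi_2$
and apply it to $m\mapsto\delta_P^{-1/2}(m)\theta(\vp,f)_U(mh)$. As a
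function of $h$, the result lies in $\Pi_1\times\Pi_2$. Both maps are
equivariant, and they are continuous by the closed graph theorem.
\end{proof}

By (F1) and (F2), $\Pi$ is irreducible and automorphic, and every $\Pi_v$ is
unitary and generic. Fix suitable pure tensors away from $v$ and pair with a
suitable vector of $\bigotimes_{w\ne v}\Pi_w$. This gives a nonzero
equivariant map $\cS_v\times\pi_v\to\Pi_v$ at each place $v$.

\medskip\noindent\emph{The local components.}
In the next two statements all groups and spaces are taken over $F=k_v$.

\begin{prop}\label{key}
Let $\Pi_v$ be an irreducible generic representation of $H$. If there is a
nonzero equivariant map $\cT:\cS_v\times I(\chi)\to\Pi_v$, then $\Pi_v$ is a
quotient of $I(\chi^*)$.
\end{prop}

\begin{proof}
We work in the first model. For fixed $\vp$, regard $\cT(\vp,\cdot)$ as a
$\Pi_v$-valued generalized section of $I(\chi^{-1})$ on the compact space
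$B\bs G$, on which $\Sp(W)$ is transitive. This section is smooth. For
$p$-adic $F$ it is fixed by an open subgroup of $\Sp(W)$. For archimedean
$F$ its derivatives along $\Sp(W)$ are again of the form $\cT(\vp',\cdot)$.
For each seminorm on $\Pi_v$ their orders are thus bounded, and Sobolev's
lemma gives smoothness and continuous dependence on $\vp$. Evaluating at the
identity, we get a map $\alpha:\cS(V^2)\to\Pi_v$ such that
\begin{equation}\label{alpha}
(\chi\delta_B^{-1/2})(p)\ \alpha(\Omega(p,h)\vp)=\Pi_v(h)\alpha(\vp)
\qquad\text{for }(p,h)\in R,\ p\in B.
\end{equation}
It is nonzero because $R$ maps onto $G$.

By \eqref{siegel} and \eqref{alpha}, $\alpha$ is supported on the null cone
\[
C=\{y\in V^2:\ (y_i,y_j)=0\text{ for all }i,j\}.
\]
Let $Y\subset V^2$ be the open set of linearly independent pairs, and let
$C^\circ=C\cap Y$. We claim that $\alpha$ is nonzero on $C_c^\infty(Y)$.

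Let $\lambda$ be a nonzero Whittaker functional on $\Pi_v$. The image of
$\alpha$ is $H$-stable, hence dense. So $\lambda\circ\alpha$ is a nonzero
distribution that transforms by a generic character of $N$. If the claim
failed, it would be supported in $C\setminus C^\circ$. A point of this set
is a pair of multiples of one isotropic vector. That vector is decomposable,
hence $N$-conjugate to a multiple of some $e_{ij}$. Each $e_{ij}$ is fixed
by a simple root group: $1+cE_{12}$ fixes $e_{12},e_{13},e_{14},e_{34}$, and
$1+cE_{23}$ fixes $e_{23},e_{24}$. This contradicts (F4) and proves the
claim.

On $Y$ the three equations of $C$ have independent differentials. For
archimedean $F$, differentiating \eqref{siegel} shows that $\alpha$ kills
all multiples of their real and imaginary parts. So, for every $F$, the
restriction of $\alpha$ to $C_c^\infty(Y)$ factors through a nonzero map
$\alpha^\circ:C_c^\infty(C^\circ)\to\Pi_v$.

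The isotropic planes in $V$ are the spaces $D_1\wedge D_3$, where
$D_1\subset D_3\subset F^4$ have dimensions $1$ and $3$. It follows that
$C^\circ$ is the $H$-orbit of $y^0=(e_{12},e_{13})$. The upper triangular
group $B_2\subset\GL(2)$ acts on $C^\circ$ from the right and makes it a
principal bundle over the variety of flags $Fy_1\subset Fy_1+Fy_2$, which is
$H/B_H$. Integrate along the fibers with a right Haar measure:
\begin{gather*}
\cP\vp(h)=\int_{B_2}\eta(a,\det h)\,\vp(h^{-1}y^0a)\,d_ra,\\
\eta(a,\mu)=(\chi\delta_B^{-1/2})(m(a,\mu))\,|\det a/\mu|^3 .
\end{gather*}
For $n\in N$ we have $ny^0=y^0u$ with $u\in B_2$ unipotent, so $\cP\vp$ is
left $N$-invariant. For diagonal $t$ we have $ty^0=y^0a_t$, where
$a_t=\diag(t_1t_2,t_1t_3)$ and $m(a_t,\det t)=t^*$. The substitution
$a\mapsto a_ta$ multiplies $d_ra$ by $|t_2/t_3|$. By \eqref{delta},
\[
\cP\vp(th)=(\chi\delta_B^{-1/2})(t^*)\,|t_1/t_4|^3\,|t_2/t_3|\,\cP\vp(h)
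=(\chi^*\delta_{B_H}^{1/2})(t)\,\cP\vp(h).
\]
Thus $\cP$ maps $C_c^\infty(C^\circ)$ to $I(\chi^*)$, and by \eqref{levi} it
obeys the same rule \eqref{alpha} as $\alpha^\circ$.

Over an open set on which the bundle is trivial, $\cP$ maps onto the
compactly supported sections. There \eqref{alpha} with $h=1$ and the
uniqueness of Haar measure on $B_2$ show that $\alpha^\circ$ factors
continuously through $\cP$. A partition of unity on $H/B_H$ gives the same
conclusions globally. We obtain a nonzero $H$-map $I(\chi^*)\to\Pi_v$.
\end{proof}

\begin{cor}\label{param}
Let $\pi_v$ and $\Pi_v$ be irreducible and unitary, with $\Pi_v$ generic,
and suppose there is a nonzero equivariant map
$\cS_v\times\pi_v\to\Pi_v$. If $\pi_v$ is unramified or $v$ is archimedean,
then $\Pi_v$ is the representation prescribed in the definition of a
transfer.
\end{cor}

\begin{proof}
By Proposition \ref{key}, whenever $\pi_v$ is a quotient of $I(\chi)$, the
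representation $\Pi_v$ is a quotient of $I(\chi^*)$. We distinguish cases by
the Levi subgroup in (F3).

If it is the torus, we can take $\chi$ dominant. Then $\chi^*$ is dominant
and $\Pi_v$ is the Langlands quotient of $I(\chi^*)$, as required. This
covers all unramified $\pi_v$ and all complex places. So let $F=\R$.

Suppose the Levi subgroup is $\GL(2)\times\GL(1)$. The inducing
representation consists of a character $\nu$ and an essentially
square-integrable $\tau$. Write $\tau$ as the quotient of some
$\eta_1\times\eta_2$ by a finite-dimensional subrepresentation. Then $\pi_v$
is a quotient of the corresponding $I(\chi)$, and $I(\chi^*)$ maps onto the
representation $\Sigma$ in this table:
\[
\begin{array}{l|l|l}
\text{inducing representation}&\chi^*&\Sigma\\ \hline
m(a,\mu)\mapsto\nu(\mu)\tau(a)&
(\nu\eta_1\eta_2,\nu\eta_1,\nu\eta_2,\nu)&
\nu\omega_\tau\times\nu\tau\times\nu\\
\diag(z,a,z^{-1}\det a)\mapsto\nu(z)\tau(a)&
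(\nu\eta_1,\nu\eta_2,\eta_1,\eta_2)&\nu\tau\times\tau
\end{array}
\]
In each row the exponents of $\Sigma$ are weakly decreasing, and the
parameters of its factors add up to $\iota\circ\phi_v$. The kernel of
$I(\chi^*)\to\Sigma$ is filtered by representations induced from data that
are finite-dimensional on a $\GL(2)$ block. These have Gelfand--Kirillov
dimension less than $\dim N$, so they have no generic constituent \cite{V1}.
Hence $\Pi_v$ is a quotient of $\Sigma$, and its parameter is
$\iota\circ\phi_v$.

Finally let $\pi_v$ be square-integrable modulo the center. Let $\rho_c$ be
the representation of the Weil group of $\R$ induced from the character
$(z/\sqrt{z\bar z})^c$ of $\C^\times$. Then
$\iota\circ\phi_v=(\rho_a\oplus\rho_b)|\cdot|^{s}$, with $s$ imaginary and
with integers $a>b>0$ of equal parity. Since $\pi_v$ is a quotient of some
principal series, $\Pi_v$ has the transferred infinitesimal character
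\[
\{s\pm a/2,\ s\pm b/2\}.
\]
By (F1), each irreducible summand of the parameter of $\Pi_v$ is either a
character, contributing one entry $u$, or some $\rho_c|\cdot|^u$,
contributing the pair $u\pm c/2$. In both cases $|\Re u|<\frac12$. All four
entries have real part of absolute value at least $\frac12$, so no character
occurs. The entry $s+a/2$ cannot be paired with $s\pm b/2$, because that
would give $\Re u=(a\pm b)/4\ge\frac12$. The parameter is therefore
$(\rho_a\oplus\rho_b)|\cdot|^s$.
\end{proof}

\begin{cor}\label{unique}
The representation $\Pi$ of Proposition \ref{shape} is a transfer of $\pi$.
Any automorphic representation that agrees with $\Pi$ at almost all places
is isomorphic to it. In particular the transfer is unique, and
$\Pi\simeq\w\Pi\otimes\omega$.
\end{cor}

\begin{proof}
The first assertion follows from Corollary \ref{param}. The second follows
from (F2), since $\Pi_1\times\Pi_2$ is irreducible. By \eqref{star} it
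applies to $\w\Pi\otimes\omega$.
\end{proof}

\medskip\noindent\emph{The cuspidality criterion.}
A cuspidal representation of $\GSO(V_0)(\A)$ with central character $\omega$
is a product $\sigma=\sigma_1\otimes\sigma_2$ of cuspidal representations of
$\GL(2,\A)$ with central character $\omega$. Its Weil lift $\Theta(\sigma)$
is spanned by the functions
\[
\Theta(\vp_0,\xi)(g)=\int_{[\SO(V_0)]}
\overline{\theta_{\vp_0}(g,h_1h)}\,\xi(h_1h)\,dh_1,\qquad\xi\in\sigma,
\]
where $h$ has similitude $\mu(g)$. The lift preserves central characters. We
say that $\pi$ \emph{is a Weil lift from} $\GSO(4)$ if some $\Theta(\sigma)$
consists of cusp forms and its closure has an irreducible summand isomorphic
to $\pi$. For suitable measures, the Petersson products satisfy
\begin{equation}\label{adj}
\langle f,\Theta(\vp_0,\xi)\rangle=\langle\theta_0(\vp_0,f),\xi\rangle .
\end{equation}
Indeed, both sides integrate $\theta_{\vp_0}(g,h)f(g)\overline{\xi(h)}$ over
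the pairs of equal similitude, modulo rational points and scalars.

\begin{prop}\label{criterion}
Let $\pi$ and $\Pi$ be as in Proposition \ref{shape}. The following are
equivalent:
\begin{itemize}
\item[(i)] $\Pi$ is not cuspidal;
\item[(ii)] $\pi$ is not orthogonal to $\Theta(\sigma)$ for some $\sigma$;
\item[(iii)] $\pi$ is a Weil lift from $\GSO(4)$.
\end{itemize}
When they hold, $\Pi_1\not\simeq\Pi_2$.
\end{prop}

\begin{proof}
Proposition \ref{shape} and \eqref{adj} show that (i) and (ii) are
equivalent, and that one may take $\sigma=\Pi_1\otimes\Pi_2$. If (iii)
holds, the summand isomorphic to $\pi$ satisfies (ii). Its transfer is then
not cuspidal, and Corollary \ref{unique} gives (i).

Assume (i). We first show that $\Pi_1\not\simeq\Pi_2$. The exterior square
of $\iota$, divided by the similitude, is the sum of the trivial
representation and the five-dimensional representation $\std$. Both $\Pi_i$
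have central character $\omega$, so for large $S$
\[
L^S(s,\pi,\std)=\zeta^S(s)\,L^S(s,\Pi_1\times\w\Pi_2).
\]
If $\Pi_1\simeq\Pi_2$, then by (F2) the ratio
$L^S(s,\pi,\std)/L^S(s+1,\pi,\std)$ has a double pole at $s=1$. Induce
$|\cdot|^s\otimes\pi|\mu|^{-s/2}$ from the Levi subgroup $\GL(1)\times G$ of
$\GSp(6)$. On sections unramified outside $S$, the global intertwining
operator is this ratio times the local operators at the places in $S$
\cite{L1}. No local operator vanishes at $s=1$, as one sees on sections
supported in the open Bruhat cell. The global operator would thus have a
multiple pole. But for cuspidal data on a maximal parabolic its poles in
$\Re s>0$ are simple \cite[IV.1.11]{MW}. Hence $\Pi_1\not\simeq\Pi_2$.

To deduce (iii) from (ii), it now suffices to show that
$\Theta(\Pi_1\otimes\Pi_2)$ is cuspidal. We compute its constant terms at
$g=1$ in the model on $V_0^2$. By \eqref{siegel}, the Siegel constant term
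of the kernel is the sum over the pairs that span an isotropic subspace,
which is negligible. The constant term along the other maximal parabolic is
\[
\int_{k\bs\A}\ \sum_{(y_1,y_1)=(y_1,y_2)=0}
\vp_0\big(h^{-1}y_1,\,h^{-1}(y_2+ay_1)\big)\,da .
\]
The terms with $y_1\ne0$ are negligible, with $L=ky_1$, as in Proposition
\ref{shape}. So are those with $y_1=0$ and $(y_2,y_2)=0$, with $L=ky_2$. The
remaining terms unfold to periods of translates of $\xi$ over stabilizers of
anisotropic vectors. Under $\GSO(V_0)(k)$, each such stabilizer is conjugate
to that of the alternating tensor in $k^2\otimes k^2$, which is the image of
$\{(m,(\det m)^{-1}m):m\in\GL(2)\}$. The period is therefore an invariant
pairing between $\Pi_1$ and $\Pi_2\otimes\omega^{-1}\simeq\w\Pi_2$. It
vanishes because $\Pi_1\not\simeq\Pi_2$.
\end{proof}

We can now assemble the theorem of Asgari and Shahidi.

\begin{thm}\label{main}
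Every globally generic unitary cuspidal representation $\pi$ of
$\GSp(4,\A)$ has exactly one transfer $\Pi$ to $\GL(4,\A)$. If $\omega$ is
the central character of $\pi$, then $\Pi$ has central character $\omega^2$,
satisfies $\Pi\simeq\w\Pi\otimes\omega$, and is globally generic. If $\pi$
is not a Weil lift from $\GSO(4)$, then $\Pi$ is unitary cuspidal. If it is,
then $\Pi=\Pi_1\boxplus\Pi_2$, where $\Pi_1\not\simeq\Pi_2$ are unitary
cuspidal representations of $\GL(2,\A)$ and
$\Pi_i\simeq\w\Pi_i\otimes\omega$.
\end{thm}

\begin{proof}
Propositions \ref{nonzero} and \ref{shape} produce $\Pi$. In the
non-cuspidal case the irreducible representation $\Pi_1\times\Pi_2$ is the
isobaric sum, and $\Pi_i\simeq\w\Pi_i\otimes\omega$ because $\omega$ is the
central character of $\Pi_i$. Corollary \ref{unique} and Proposition
\ref{criterion} then give everything except global genericity.

For cuspidal $\Pi$, global genericity is part of (F1). Otherwise consider
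the Eisenstein series attached to $\Pi_1\times\Pi_2$, which is holomorphic
at this unitary point. Its Whittaker coefficient is
$L^S(1,\Pi_1\times\w\Pi_2)^{-1}$ times the product over $v\in S$ of the
local Jacquet integrals, and each of these is a nonzero functional
\cite{Sh}. The $L$-value is finite because $\Pi_1\not\simeq\Pi_2$. So the
Eisenstein series realizes $\Pi$ with a nonzero Whittaker coefficient.
\end{proof}

\section{Applications}\label{app}

The following consequences are drawn in \cite[\S3]{AS} and need only Theorem
\ref{main}. The estimates given there at ramified places use a further local
result, which we do not reprove.

\begin{cor}
Let $\pi$ be as in Theorem \ref{main}. Its partial spinor $L$-function is
entire. At each finite place where $\pi_v$ is unramified, with residue field
of order $q_v$, the eigenvalues of its Satake parameter have absolute value
between $q_v^{-15/34}$ and $q_v^{15/34}$.
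\end{cor}

\begin{proof}
The spinor $L$-function is $L^S(s,\Pi)$. This is the standard $L$-function
of a cuspidal representation of $\GL(4)$, or a product of two for $\GL(2)$,
so it is entire. For the estimate, apply the bound
$\frac12-\frac1{n^2+1}$ for unitary cuspidal representations of $\GL(n)$
\cite{LRS} to $\Pi$, or to $\Pi_1$ and $\Pi_2$.
\end{proof}

\end{document}
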